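# Minimal Rényi–Ingarden–Urbanik entropy of random states of large dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$d$ behavior of the Rényi–Ingarden–Urbanik entropy, minimized over local unitaries, for a Haar random state of $n\ge3$ qudits and every Rényi parameter $0<q\le\infty$. Two transitions occur. For $q<n-1$ the entropy equals $n\log d-\frac{\log\Gamma(1+q)}{q-1}$, up to a vanishing correction whose exact order changes at $q=n/2$. For $q\ge n-1$ it equals $\frac{(n-1)q-1}{q-1}\log d+O(1)$. Bounds valid for all states show that random states are asymptotically extremal. For $q=\infty$ we prove that the maximal overlap with a product state is asymptotic to $nE_0(n)^2d^{1-n}$, where $E_0(n)$ is the ground state energy of the spherical $n$-spin glass. This confirms the value conjectured by Dartois and McKenna for complex tensors. The corresponding constant for random bosonic states is also obtained.

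## 1. Introduction

The Schmidt decomposition provides a product basis in which a bipartite pure state is as concentrated as possible. No such construction is available for three or more parties, but one can still minimize the entropy of the squared coefficients over all product bases. Following Parker and Rijmen [2] and Bravyi [3], Enríquez, Puchała and Życzkowski [1] studied this minimum for the whole Rényi family. They called it the minimal Rényi–Ingarden–Urbanik (RIU) entropy. At $q=\infty$ it is determined by the largest overlap $\lambda_{\max}$ with a product state, and hence by the geometric measure of entanglement [4].

For $n$ subsystems with $d$ levels each, Ref. [1] gave the general upper bound $\log[d^n-nd(d-1)/2]$ and examined random states of three and four qubits numerically. For a random state of three qudits it derived the bound $\lambda_{\max}\lesssim d^{-1}$ and conjectured that the true order is $d^{-2}$. A more recent algorithmic study of the RIU entropy is Ref. [5].

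Much more is now known about $q=\infty$. Net arguments give the order $d^{1-n}$ of the overlap [6,7]. Dartois and McKenna [8] proved an upper bound with an explicit constant, for real and for complex tensors, and conjectured it to be tight. Field-theoretic calculations for $n=3$ were made in Refs. [9,10]. Bates and Sohn [11] proved the matching lower bound for *real* tensors. For *complex* tensors, which describe quantum states, we are aware only of upper bounds on the constant. The same applies to bosonic states [12].

For finite $q$ these results place the entropy between $(n-1)\log d-O(1)$ and $n\log d$. Concentration of the measurement entropy has been used in uncertainty relations [13,14], but we know of no earlier determination of the minimal RIU entropy of large random states at finite $q$.

The present work closes this gap for every $0<q<\infty$, with two-sided estimates free of logarithmic losses (Proposition 3). It also gives the exact constant at $q=\infty$ for generic and for bosonic states (Proposition 6).

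Section 2 contains the definition and two bounds valid for all states. Section 3 collects the known facts we use. Finite $q$ is treated in Section 4, and the geometric measure in Section 5. The longer proofs are given in three Appendices.

## 2. Minimal Rényi–Ingarden–Urbanik entropy

Let $|\psi\rangle\in(\mathbb C^d)^{\otimes n}$ be normalized, and put $N=d^n$. Denote by $\mathcal U$ the group of local unitaries $U=V_1\otimes\dots\otimes V_n$. With $p_\mu=|(U\psi)_\mu|^2$, $\mu=1,\dots,N$, the minimal RIU entropy is

$$
S_q^{\rm RIU}(\psi)=\min_{U\in\mathcal U}\ \frac1{1-q}\log\sum_\mu p_\mu^q . \tag{1}
$$

The cases $q=1$ and $q=\infty$ are understood as limits. In particular $S_\infty^{\rm RIU}=-\log\lambda_{\max}$, where

$$
\lambda_{\max}(\psi)=\|\psi\|_{\rm inj}^2,\qquad 
\|\psi\|_{\rm inj}=\max_{\|x_j\|=1}|\langle\psi|x_1\otimes\dots\otimes x_n\rangle| .
$$

We write

$$
h_q=\frac{\log\Gamma(1+q)}{q-1},\qquad h_1=1-\gamma ,
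$$

where $\gamma$ is Euler's constant. Note that $h_q>0$ for $q>0$.

**Proposition 1.** For every state and every $0<q<\infty$,

$$
S_q^{\rm RIU}(\psi)\le(n-1)\log d+\frac1{1-q}\log\frac{\Gamma(1+q)\Gamma(d+1)}{\Gamma(d+q)}
=n\log d-h_q+O(1/d). \tag{2}
$$

*Proof.* We average over bases, as in the theory of subentropy [15]. Write $|\psi\rangle=\sum_\nu\sqrt{w_\nu}\,|\phi_\nu\rangle\otimes|\nu\rangle$, where $\nu$ labels the $d^{n-1}$ basis vectors of the last $n-1$ parties and $\|\phi_\nu\|=1$. Apply a Haar random unitary to the first party. Each squared component of the rotated $\phi_\nu$ has the ${\rm Beta}(1,d-1)$ law, so

$$
\mathbb E\sum_\mu p_\mu^q=\frac{\Gamma(1+q)\Gamma(d+1)}{\Gamma(d+q)}\sum_\nu w_\nu^q .
$$

Some unitary does at least as well as the average, and the Rényi entropy of $w$ is at most $(n-1)\log d$. The case $q=1$ follows by continuity. ∎

**Proposition 2.** For every state and every $q>1$,

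$$
S_q^{\rm RIU}(\psi)\le\frac{(n-1)q-1}{q-1}\log d . \tag{3}
$$

*Proof.* Fixing the last $n-2$ indices splits the tensor into $d^{n-2}$ matrices. One of them has squared norm $w\ge d^{2-n}$. Diagonalize it by unitaries on the first two parties. Convexity gives $\sum_\mu p_\mu^q\ge d(w/d)^q\ge d^{1-(n-1)q}$. ∎

For large $d$, the bound of Ref. [1] is $n\log d-o(1)$ when $n\ge3$. Thus (2) lowers it by a constant, and (3) lowers its leading term when $q>n-1$. We shall see that both improvements are asymptotically optimal in their respective ranges.

## 3. Random tensors

From now on $n\ge3$ is fixed and $d\to\infty$. Positive constants $c,C$ depend only on $n$ and $q$. We write $a\asymp b$ for $cb\le a\le Cb$. "With high probability" (w.h.p.) means with probability tending to one.

Let $g$ be a standard complex Gaussian variable, so that $\mathbb E|g|^{2s}=\Gamma(1+s)$ for $s>-1$. Let $G\in(\mathbb C^d)^{\otimes n}$ have independent entries distributed as $g$. Then $\psi=G/\|G\|$ is Haar distributed and independent of $\|G\|$.

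### 3.1 Concentration and nets

We use the following standard facts [7,16,17]. Here $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$, with $p\ge2$.

a) If $Y$ is a 1-Lipschitz function of $G$, each of the events $\pm(Y-\mathbb EY)\ge t$ has probability at most $e^{-t^2}$. For a $C^1$ function $Y$, the Maurey–Pisier inequality gives $\|Y-\mathbb EY\|_p\le C\sqrt p\,\big\||\nabla Y|\big\|_p$.

b) A sum $Y$ of $N$ independent centered variables, each bounded by $2B$ and of variance at most $\sigma^2$, satisfies Bernstein's inequality $\|Y\|_p\le C(\sigma\sqrt{Np}+Bp)$.

c) For $0<\varepsilon\le1$, a subset of the unit ball of a real $D$-dimensional normed space contains an $\varepsilon$-net of at most $(3/\varepsilon)^D$ points. Hence $\mathcal U$ has an $\varepsilon$-net in operator norm with at most $(3n/\varepsilon)^{2nd^2}$ points.

d) If a set $\mathcal T$ of unit vectors has $\varepsilon$-nets of size $(C/\varepsilon)^D$ for all $0<\varepsilon\le1$, Dudley's inequality gives $\mathbb E\sup_{t\in\mathcal T}{\rm Re}\langle t|G\rangle\le C'\sqrt D$. In particular $\mathbb E\|G\|_{\rm inj}\le C\sqrt d$.

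e) If $Y$ is a $\Lambda$-Lipschitz function on $U(d)$ for the Hilbert–Schmidt norm, then $\mathbb Ee^{s(Y-\mathbb EY)}\le e^{Cs^2\Lambda^2/d}$ under the Haar measure [18].

### 3.2 Real tensors

Put $E_*=2\sqrt{(n-1)/n}$, and let $E_0(n)$ be the unique solution $E>E_*$ of

$$
\frac{n-2}{4(n-1)}E^2+\frac2{E_*^2}\int_{E_*}^E\sqrt{t^2-E_*^2}\,dt=\frac12\log(n-1).
$$

For example, $E_0(3)\approx1.657$. Let $J$ be an $n$-linear form on $\mathbb R^D$ with independent standard real Gaussian coefficients. With maxima taken over real unit vectors, as $D\to\infty$,

$$
\frac{\mathbb E\max J(x_1,\dots,x_n)}{\sqrt D}\to\sqrt n\,E_0(n),\qquad
\frac{\mathbb E\max J(x,\dots,x)}{\sqrt D}\to E_0(n). \tag{4}
$$

The first limit is Corollary 2.11 of Ref. [11], whose upper bound comes from Ref. [8]. The second is Theorem 2.12 of Ref. [19], completed for odd $n$ in Appendix D of Ref. [20]. By Gaussian concentration, convergence in probability and convergence of the means are equivalent here.

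### 3.3 Positivity principle

We need Talagrand's positivity principle [21] in the form given by Panchenko [22, Theorem 1]. On the unit sphere of $\mathbb R^D$ define

$$
w(y)=v\sum_{p\ge1}2^{-p}\tau_pJ_p(y,\dots,y). \tag{5}
$$

Here $J_p$ is a standard real Gaussian $p$-linear form, $\tau_p$ is uniform on $[0,1]$, and all of them are independent. For a probability measure $\nu$ on the sphere, let $\nu_w$ be the probability measure proportional to $e^w\nu$. Then for every $\delta>0$ there is a $v$, independent of $D$ and $\nu$, such that

$$
\mathbb E\,\nu_w^{\otimes2}\{(y,y'):y\cdot y'\le-\delta\}\le\delta . \tag{6}
$$

## 4. Random states: finite Rényi parameter

In any fixed basis, the Rényi entropy of a random state is $n\log d-h_q$, with fluctuations of order $N^{-1/2}$. The gain achieved by minimizing over bases is therefore measured by

$$
\Delta_q(\psi)=n\log d-h_q-S_q^{\rm RIU}(\psi).
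$$

### 4.1 Minimal decomposition entropy

**Proposition 3.** Fix $n\ge3$ and $0<q<\infty$. A Haar random state satisfies, with high probability,

$$
\begin{aligned}
&\Delta_q\asymp d^{\,1-n/2} &&\text{for } 0<q\le n/2,\\
&\Delta_q\asymp d^{\,q+1-n} &&\text{for } n/2\le q\le n-1,\\
&\Big|S_q^{\rm RIU}-\frac{(n-1)q-1}{q-1}\log d\Big|\le C &&\text{for } q\ge n-1 .
\end{aligned} \tag{7}
$$

All three regimes come from a single estimate for Gaussian tensors. Define

$$
f(z)=\frac{|z|^{2q}}{q-1}\quad(q\ne1),\qquad f(z)=|z|^2\log|z|^2\quad(q=1).
$$

Put $\bar f=\mathbb Ef(g)$ and $F(G)=\sum_\mu f(G_\mu)$, and let

$$
X_q=\max_{U\in\mathcal U}F(UG)-N\bar f .
$$

**Proposition 4.** With high probability, $X_q\asymp d^{\,1+n/2}+d^{\,1+q}$.

Appendix A proves the upper bound and Appendix B the lower bound. The two terms have different origins. The first comes from a slight bias in the distribution of all $N$ coefficients. The second comes from $d$ exceptionally large coefficients.

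*Proof of Proposition 3.* Let $\rho=\|G\|^2/N$. Substituting $\psi=G/\|G\|$ into (1) gives

$$
\Delta_q=\frac1{q-1}\log\Big(1+\frac{(q-1)X_q}{N\,\Gamma(1+q)}\Big)-\frac q{q-1}\log\rho\qquad(q\ne1),
$$

$$
\Delta_1=\frac{X_1}{N\rho}+h_1\Big(\frac1\rho-1\Big)-\log\rho .
$$

By Chebyshev's inequality, $|\rho-1|\le\sqrt{d/N}=o(d^{1-n/2})$ w.h.p. Proposition 4 gives $X_q/N\asymp d^{1-n/2}+d^{q+1-n}$.

For $q\le n-1$ this ratio is bounded, and for $q<n-1$ it tends to zero. Hence $\Delta_q\asymp X_q/N$, which gives the first two lines of (7). For $q\ge n-1$ we obtain $\Delta_q=\frac{q+1-n}{q-1}\log d+O(1)$, which is the third line. ∎

For three qudits the transitions lie at $q=3/2$ and $q=2$, and the result reads as follows.

a) $q=1$. The minimal Ingarden–Urbanik entropy lies below $3\log d-1+\gamma$ by an amount of order $d^{-1/2}$.

b) $q=2$. This is the critical value. Local unitaries increase the purity $\sum_\mu p_\mu^2$ from its typical value $2/d^3$ by a factor that stays between two constants larger than one.

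c) $q>2$. The entropy is $\frac{2q-1}{q-1}\log d+O(1)$. Up to a constant, it is attained by the Schmidt decomposition of a single slice of the tensor.

### 4.2 States of maximal entropy

Ref. [1] asked which states maximize (1). Combining Propositions 1–3 gives the maximal value asymptotically.

**Proposition 5.** For $n\ge3$ and $d\to\infty$,

$$
\max_\psi S_q^{\rm RIU}(\psi)=
\begin{cases}
n\log d-h_q+o(1), & 0<q<n-1,\\[1ex]
\dfrac{(n-1)q-1}{q-1}\log d+O(1), & n-1\le q<\infty .
\end{cases}
$$

To this accuracy, a random state attains the maximum with high probability.

## 5. Random states: geometric measure of entanglement

**Proposition 6.** For a Haar random state of $n\ge3$ qudits,

$$
d^{\,n-1}\lambda_{\max}\longrightarrow n\,E_0(n)^2 . \tag{8}
$$

For a Haar random state of the symmetric subspace,

$$
d^{\,n-1}\lambda_{\max}\longrightarrow n!\,E_0(n)^2 . \tag{9}
$$

Both limits hold in probability and for the mean values.

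For three qudits, (8) gives $\langle\lambda_{\max}\rangle\sim 3E_0(3)^2d^{-2}$, with $3E_0(3)^2\approx8.24$. The upper bound in (8) was proved in Ref. [8]. The lower bound is the new part.

We deduce both limits from the real case. Bates and Sohn [11] combined Gaussian interpolation with the positivity principle, which makes real overlaps nonnegative. Our additional observation is that the principle also removes complex phases when it is applied to tensor powers. Indeed, a point $z$ of the unit disc with ${\rm Re}\,z^k\ge0$ for all $k\ge1$ must lie in $[0,1]$. This leads to a general comparison, proved in Appendix C.

**Proposition 7.** Let $\xi_0,\xi_1$ be continuous real functions on the closed unit polydisc of $\mathbb C^m$ which coincide on $[0,1]^m$. For every $\varepsilon>0$ there is a constant $K=K(\varepsilon,\xi_0,\xi_1)$ with the following property.

Let $d$ be arbitrary, and let $T$ be a finite set of $m$-tuples of unit vectors in $\mathbb C^d$. If $H_0,H_1$ are centered real Gaussian processes on $T$ with

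$$
\mathbb EH_i(x)H_i(y)=\xi_i\big(\langle x_1|y_1\rangle,\dots,\langle x_m|y_m\rangle\big),
$$

then

$$
\Big|\mathbb E\max_TH_0-\mathbb E\max_TH_1\Big|\le\varepsilon\sqrt{\log|T|}+K .
$$

*Proof of Proposition 6.* Identify $\mathbb C^d$ with $\mathbb R^{2d}$, whose scalar product is ${\rm Re}\langle x|y\rangle$. Take $J$ as in Section 3.2 with $D=2d$, and set

$$
H_0(x)=J(x_1,\dots,x_n),\qquad H_1(x)=\sqrt2\,{\rm Re}\langle G|x_1\otimes\dots\otimes x_n\rangle .
$$

Their covariance functions are $\xi_0(z)=\prod_j{\rm Re}\,z_j$ and $\xi_1(z)={\rm Re}\prod_jz_j$, which agree on $[0,1]^n$.

Let $T$ be the product of $n$ copies of a $\delta$-net of the sphere, so that $\log|T|\le2nd\log(3/\delta)$. Both processes are real multilinear forms with expected norm at most $C\sqrt d$. Restricting them to $T$ therefore changes their expected maxima by at most $C\delta\sqrt d$. Proposition 7 yields

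$$
\big|\sqrt2\,\mathbb E\|G\|_{\rm inj}-\mathbb E\max H_0\big|
\le C\delta\sqrt d+\varepsilon\sqrt{2nd\log(3/\delta)}+K .
$$

Divide by $\sqrt d$, and let first $d\to\infty$, then $\varepsilon\to0$, then $\delta\to0$. By (4), $\mathbb E\|G\|_{\rm inj}\sim E_0(n)\sqrt{nd}$.

The variance of $\|G\|_{\rm inj}$ is bounded, by Section 3.1a, and $\|G\|^2/N\to1$ in probability. Thus (8) holds in probability. Independence of $\psi$ and $\|G\|$ gives $\mathbb E\lambda_{\max}=\mathbb E\|G\|_{\rm inj}^2/N$, so it also holds for the mean.

For (9), restrict both processes to $x_1=\dots=x_n$. Now $m=1$, $\xi_0(z)=({\rm Re}\,z)^n$ and $\xi_1(z)={\rm Re}\,z^n$. The same argument, with the second limit in (4), gives

$$
\mathbb E\max_x|\langle G|x^{\otimes n}\rangle|\sim E_0(n)\sqrt d .
$$

Let $G_s$ be the projection of $G$ on the symmetric subspace. It is a standard Gaussian vector in a space of dimension $\binom{d+n-1}{n}\sim d^n/n!$, and $\langle G_s|x^{\otimes n}\rangle=\langle G|x^{\otimes n}\rangle$. The closest product state to a symmetric state can be chosen symmetric [23], so the maximum above equals $\|G_s\|_{\rm inj}$. Normalizing as before gives (9). ∎

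## 6. Conclusions

We have found the asymptotic minimal RIU entropy of a random state of $n\ge3$ qudits for all $0<q\le\infty$. Below $q=n-1$, no product basis lowers the entropy by a nonvanishing amount, and the order of the best possible gain changes at $q=n/2$. Above $q=n-1$, a suitable basis lowers the coefficient of $\log d$, which decreases from $n$ to $n-1$ as $q$ grows.

At $q=\infty$, a complex tensor of size $d$ has asymptotically the same injective norm as a real tensor of size $2d$, divided by $\sqrt2$. This fixes the geometric measure of entanglement of generic and of bosonic states.

The constants implicit in (7) remain undetermined. We have not treated $q=0$, nor the conjectures of Ref. [1] on extremal states of three and four qubits.

## Appendix A. Upper bound in Proposition 4

We treat moderate and large coefficients separately, a device familiar from the study of empirical moments [24].

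**Lemma A.** Let $\phi:\mathbb C\to\mathbb R$ be a $C^2$ function with $\nabla\phi(0)=0$, $|\phi|\le B$, $\mathbb E\phi(g)^2\le\sigma^2$, and Hessian of norm at most $\Lambda$. Put

$$
Z(U)=\sum_\mu\phi\big((UG)_\mu\big)-N\,\mathbb E\phi(g).
$$

Then for $0<\delta\le1/2$,

$$
\Big\|\max_{U\in\mathcal U}|Z(U)|\Big\|_{d^2}\le C\log(1/\delta)\,\big[(\sigma+\Lambda\delta)\,d\sqrt N+Bd^2\big]. \tag{10}
$$

*Proof.* For $j\ge0$ take a $\delta2^{-j}$-net $\mathcal N_j$ of $\mathcal U$ with $|\mathcal N_j|\le e^{p_j}$, where $p_j=Cd^2(\log(1/\delta)+j)\ge d^2$. For at most $e^p$ random variables one has $\|\max_i|Y_i|\|_p\le e\max_i\|Y_i\|_p$.

For fixed $U$, the entries of $UG$ are independent standard Gaussians. By Bernstein's inequality, the maximum over $\mathcal N_0$ contributes at most $C(\sigma\sqrt{Np_0}+Bp_0)$.

Next consider increments. The function $\Phi(G)=\sum_\mu\phi(G_\mu)$ has a $\Lambda$-Lipschitz gradient which vanishes at the origin. The centered variable $Z(U)-Z(U')$ has gradient $U^\dagger\nabla\Phi(UG)-U'^\dagger\nabla\Phi(U'G)$, whose norm is at most $2\Lambda\|U-U'\|\,\|G\|$. Section 3.1a then gives

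$$
\|Z(U)-Z(U')\|_p\le C\Lambda\|U-U'\|\sqrt p\,(\sqrt N+\sqrt p).
$$

Link each point of $\mathcal N_j$ to a nearest point of $\mathcal N_{j-1}$. Since $d\le\sqrt N$, the largest increments along these links contribute in total at most

$$
C\Lambda\delta\sum_{j\ge1}2^{-j}\sqrt{p_j}\,(\sqrt N+\sqrt{p_j})\le C\Lambda\delta\log(1/\delta)\,d\sqrt N .
$$

Continuity of $Z$ completes the proof. ∎

**Moderate coefficients.** Choose a smooth function $\chi$ with values in $[0,1]$ and support in $[1/2,2]$, such that $\sum_{k\in\mathbb Z}\chi(2^{-k}r)=1$ for $r>0$. Put $f_k(z)=f(z)\chi(2^{-k}|z|)$. Let $k_*$ be the least integer with $2^{k_*}\ge\log d$, and write

$$
f=\sum_{k\le k_*}f_k+f_> .
$$

Then $|f_>|\le|f|$, and $f_>$ vanishes for $|z|\le\log d$.

Lemma A applies to $f_k$ with $\Lambda_k=C2^{(2q+3)|k|}$ and

$$
\sigma_k=B_k=C2^{qk}\quad(k\le0),\qquad
B_k=C2^{(2q+1)k},\ \ \sigma_k=B_ke^{-4^{k-1}/2}\quad(k>0).
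$$

Take $\delta_k=2^{-(2q+4)|k|-1}$. Then $\log(1/\delta_k)\le C(1+|k|)$, and the series $\sum_k(1+|k|)(\sigma_k+\Lambda_k\delta_k)$ converges. The sum of the bounds (10) over $k\le k_*$ is thus at most

$$
Cd\sqrt N+Cd^2(\log d)^{2q+2}\le C'd\sqrt N ,
$$

where we used $n\ge3$. By Markov's inequality, the part $f-f_>$ contributes at most $Cd\sqrt N$ to $X_q$ w.h.p.

**Large coefficients.** Let $s=\lfloor d^2/\log d\rfloor$. Let $\mathcal T$ consist of the vectors $U^\dagger a$, where $U\in\mathcal U$ and $a$ is a unit vector with at most $s$ nonzero entries. This set has $\varepsilon$-nets of size

$$
N^s(6/\varepsilon)^{2s}(6n/\varepsilon)^{2nd^2}\le(C/\varepsilon)^{Cd^2}.
$$

By Sections 3.1d and 3.1a, the following two statements hold w.h.p., simultaneously for all $U\in\mathcal U$:

- any $s$ entries of $UG$ have total squared modulus at most $Cd^2$;
- every entry of $UG$ has modulus at most $\|G\|_{\rm inj}\le C\sqrt d$.

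Since $s(\log d)^2>Cd^2$ for large $d$, fewer than $s$ entries can exceed $\log d$ in modulus. Their total squared modulus is therefore at most $Cd^2$.

For $\log d\le|z|\le C\sqrt d$ we have $|f(z)|\le C|z|^2(d^{q-1}+\log d)$. Hence, for all $U$,

$$
\sum_\mu\big|f_>\big((UG)_\mu\big)\big|\le C(d^{1+q}+d^2\log d).
$$

Finally, $N\,\mathbb E|f_>(g)|\le CNe^{-(\log d)^2/2}\to0$. Adding the two parts gives $X_q\le C(d\sqrt N+d^{1+q})$ w.h.p. ∎

## Appendix B. Lower bound in Proposition 4

It suffices to prove that, w.h.p., $X_q\ge cd^{1+q}$ for $q\ge n/2$ and $X_q\ge cd\sqrt N$ for every $q>0$.

### B.1 Large coefficients

Let $q\ge n/2$, so that $q>1$. Choose $V_1\otimes V_2$ to diagonalize the matrix $G_{i_1i_21\dots1}$. This matrix has squared norm at least $d^2/2$ w.h.p. After the rotation it contributes at least $d(d/2)^q/(q-1)$ to $F$.

The rotation is independent of the other slices, so the remaining $N-d^2$ entries are still independent standard Gaussians. By Chebyshev's inequality, they contribute at least $(N-d^2)\bar f-\sqrt{dN}$ w.h.p. Both $d^2$ and $\sqrt{dN}$ are $o(d^{1+q})$, which proves the claim.

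### B.2 Bias of all coefficients

We combine a second moment estimate with concentration, following an idea of Frieze [25]. Only the first party is rotated. Regard $G$ as a collection of $M=d^{n-1}$ independent columns in $\mathbb C^d$, with $V\in U(d)$ acting on each of them.

**Step 1: a biased distribution.** The functions $1$, $|z|^2$ and $f$ are bounded and linearly independent on the unit disc. On this disc, subtract from $f$ its orthogonal projection on the span of the other two, using the Gaussian weight. Extend the result by zero and rescale it. This gives a radial function $u$ with

$$
|u|\le1,\qquad \mathbb Eu(g)=\mathbb E|g|^2u(g)=0,\qquad \kappa:=\mathbb Eu(g)f(g)>0 .
$$

Expand $u(z)=\sum_{j\ge2}c_jL_j(|z|^2)$ in Laguerre polynomials, with $\sum_jc_j^2\le1$. For jointly circular standard Gaussians $g,g'$ with correlation $\zeta$, the Hille–Hardy formula gives $\mathbb EL_j(|g|^2)L_l(|g'|^2)=\delta_{jl}|\zeta|^{2j}$. Consequently

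$$
\mathbb Eu(g)u(g')\le|\zeta|^4 . \tag{11}
$$

Fix $0<\theta\le1$, to be chosen at the end. The constants $C_1,\dots,C_4$ below do not depend on $\theta$. Put $\varepsilon=\theta d/\sqrt N$ and

$$
R_V(G)=\prod_\mu\big[1+\varepsilon u\big((VG)_\mu\big)\big],\qquad R=\int_{U(d)}R_V\,dV .
$$

These are probability densities with respect to the law of $G$.

**Step 2: the second moment.** For a single column $\mathbf g$, write

$$
\ell(\mathbf g)=\prod_{i=1}^d[1+\varepsilon u(g_i)]=1+\ell_1+\ell_2,\qquad \ell_1=\varepsilon\sum_iu(g_i).
$$

Set $a=d\varepsilon^2=\theta^2d^2/M$, which is at most $\theta^2$ because $n\ge3$. Both $\ell_1$ and $\ell_2$ are centered, with

$$
\mathbb E\ell_1^2\le a,\qquad \mathbb E\ell_2^2\le e^a-1-a\le a^2 .
$$

For $W\in U(d)$, inequality (11) and the Cauchy–Schwarz inequality give

$$
0\le\mathbb E\,\ell(\mathbf g)\ell(W\mathbf g)\le1+\varepsilon^2Y(W)+3a^{3/2},\qquad Y(W)=\sum_{i,k}|W_{ik}|^4 .
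$$

The columns are independent, $M\varepsilon^2=\theta^2d$, and $Ma^{3/2}\le\theta^3d^2$. Therefore

$$
\mathbb ER^2=\int\big[\mathbb E\,\ell(\mathbf g)\ell(W\mathbf g)\big]^M dW\le e^{3\theta^3d^2}\int e^{\theta^2d\,Y(W)}\,dW .
$$

The Haar mean of $Y$ is $2d/(d+1)\le2$. On the convex set of contractions its gradient has norm $4(\sum|W_{ik}|^6)^{1/2}\le4\sqrt d$. By Section 3.1e, the last integral is at most $\exp(2\theta^2d+C\theta^4d^2)$. For $d\ge1/\theta$ we conclude that

$$
\mathbb ER^2\le e^{C_1\theta^3d^2}. \tag{12}
$$

**Step 3: stability of $f$.** With $\omega(z)=C(1+|z|^2+|z|^{2q-1})$, all $z\ne0$ and $z'\in\mathbb C$ satisfy

$$
f(z')\ge f(z)-\omega(z)|z'-z|-C|z'-z|^2 . \tag{13}
$$

To check this, put $r=|z|$ and $r'=|z'|$, so that $|r'-r|\le|z'-z|$.

- For $q>1$, use convexity of $r^{2q}$.
- For $q=1$, the derivative of $t^2\log t^2$ is at least $-C$ everywhere, and at most $C(1+r^2)$ on $[0,r]$.
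- For $q<1$ the function $f$ decreases with the modulus, so only $r'>r$ matters. If $q\le1/2$, then $r'^{2q}-r^{2q}\le2qr^{2q-1}(r'-r)$. If $1/2<q<1$, this difference is at most $2(1+r')(r'-r)=2(1+r)(r'-r)+2(r'-r)^2$.

Moreover $\mathbb E\omega(g)^2<\infty$, since $\mathbb E|g|^{4q-2}=\Gamma(2q)$. Put $C_2=8\,\mathbb E\omega(g)^2$.

**Step 4: concentration.** Let $A$ be the set of tensors $G'$ for which some $V\in U(d)$ satisfies

$$
F(VG')\ge N\bar f+\tfrac12\kappa\varepsilon N,\qquad \sum_\mu\omega\big((VG')_\mu\big)^2\le C_2N .
$$

Under the density $R_V$, the entries of $VG$ are independent. Each has density $1+\varepsilon u\le2$ relative to $g$, and the mean of $f$ is $\bar f+\kappa\varepsilon$. For this $V$, the first condition fails with probability $O(\theta^{-2}d^{-2})$, by Chebyshev's inequality. The second fails with probability at most $1/4$, by Markov's inequality.

Hence $\mathbb E[R\,\mathbf 1_A]\ge1/2$ for large $d$. By (12) and the Cauchy–Schwarz inequality,

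$$
\mathbb P(G\in A)\ge\tfrac14e^{-C_1\theta^3d^2}.
$$

The distance from $G$ to $A$ is 1-Lipschitz and vanishes on $A$. By Section 3.1a, its mean is at most $\sqrt{-\log\mathbb P(G\in A)}$. So w.h.p. there is a $G'\in A$ with $\|G-G'\|\le C_3\theta^{3/2}d$.

Take the unitary $V$ associated with $G'$, and sum (13) over the entries of $VG'$ and $VG$. Using the Cauchy–Schwarz inequality and $d^2\le d\sqrt N$, we find

$$
X_q\ge F(VG)-N\bar f\ge d\sqrt N\,\Big(\tfrac12\kappa\theta-C_3\sqrt{C_2}\,\theta^{3/2}-C_4\theta^3\Big).
$$

The bracket is positive for a sufficiently small fixed $\theta$. ∎

## Appendix C. Proof of Proposition 7

Fix $\eta>0$. The set $\Omega=\{z:|\xi_0(z)-\xi_1(z)|\ge\eta\}$ is compact and disjoint from $[0,1]^m$. Each of its points has a coordinate $z_j\notin[0,1]$, and then ${\rm Re}\,z_j^k<0$ for some $k\ge1$. By compactness there are $k_0$ and $\delta>0$ such that

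$$
\Omega\subset\bigcup_{j\le m,\ k\le k_0}\{{\rm Re}\,z_j^k\le-\delta\}. \tag{14}
$$

Decrease $\delta$ so that also $mk_0\delta\max|\xi_0-\xi_1|\le\eta$, and choose $v$ as in (6). None of these choices depends on $d$ or $T$.

Regard $x_j^{\otimes k}$ as a unit vector in $\mathbb R^{2d^k}$. Its real scalar product with $y_j^{\otimes k}$ is ${\rm Re}\langle x_j|y_j\rangle^k$. Take independent fields $w_{jk}$ of the form (5) on these spheres, and put

$$
Q(x)=\sum_{j\le m,\ k\le k_0}w_{jk}\big(x_j^{\otimes k}\big).
$$

Conditionally on the uniform variables, $Q(x)$ is a centered Gaussian with variance at most $2K_0:=mk_0v^2$.

We may take $H_0$, $H_1$ and $Q$ independent. For $b>0$ and $0\le t\le1$ define

$$
\Psi(t)=\mathbb E\log\sum_{x\in T}\exp\Big(b\sqrt t\,H_1(x)+b\sqrt{1-t}\,H_0(x)+Q(x)\Big).
$$

Let $\langle\cdot\rangle_t$ denote the average over two independent samples $x,y$ from the associated Gibbs measure, and put $z_j=\langle x_j|y_j\rangle$. The two processes have equal variances, because $\xi_0(1,\dots,1)=\xi_1(1,\dots,1)$. Gaussian integration by parts therefore gives

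$$
\Psi'(t)=\frac{b^2}2\,\mathbb E\big\langle\xi_0(z)-\xi_1(z)\big\rangle_t .
$$

Fix $(j,k)$ and condition on all the randomness except $w_{jk}$. Let $\nu$ be the image, under $x\mapsto x_j^{\otimes k}$, of the Gibbs measure with the term $w_{jk}$ omitted. The image of the full Gibbs measure is then $\nu_{w_{jk}}$. Since (6) is uniform in $\nu$, it implies

$$
\mathbb E\big\langle\mathbf 1\{{\rm Re}\,z_j^k\le-\delta\}\big\rangle_t\le\delta .
$$

Together with (14), this shows that $\mathbb E\langle|\xi_0-\xi_1|\rangle_t\le2\eta$. Hence $|\Psi(1)-\Psi(0)|\le b^2\eta$.

At the endpoints $i=0,1$ we have

$$
b\,\mathbb E\max_TH_i\le\Psi(i)\le b\,\mathbb E\max_TH_i+\log|T|+K_0 .
$$

For the left inequality, keep only the maximizer of $H_i$, which is independent of the centered field $Q$. For the right one, apply Jensen's inequality to the average over $Q$. It follows that

$$
\Big|\mathbb E\max_TH_0-\mathbb E\max_TH_1\Big|\le b\eta+\frac{\log|T|+K_0}{b}.
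$$

Optimizing over $b$ gives the bound $2\sqrt{\eta(\log|T|+K_0)}$. The choice $\eta=\varepsilon^2/4$ completes the proof. ∎
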